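\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Ht}{\widehat{H}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Averaging operators and the finite length of Tate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Consider a connected reductive group $G$ over a non-Archimedean
  local field $F$, with an automorphism $\sigma$ whose order is a
  prime $\ell$ other than the residue characteristic. Dhar and
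  Nadimpalli showed, first for cyclic base change and then in general,
  that Tate cohomology takes smooth $\Fl$-representations of
  $G(F)\rtimes\langle\sigma\rangle$ of finite length to
  representations of $G(F)^\sigma$ of finite length, as Treumann and
  Venkatesh had conjectured. We give a short proof, for every
  $\sigma$, by counting orbits modulo $\ell$ and using the strict
  convexity of balls in the Bruhat--Tits building. It needs no
  resolutions, no Jacquet modules and no noetherian property of Hecke
  algebras, and it gives a bound for the length.
\end{abstract}

\maketitle

\section{Introduction}
Fix a non-Archimedean local field $F$ with residue characteristic $p$,
and a prime $\ell\neq p$. Suppose that a cyclic group
$\Gamma=\langle\sigma\rangle$ of order $\ell$ acts by
$F$-automorphisms on a connected reductive $F$-group $G$. We write
$H=G(F)^\sigma$ for the group of fixed rational points, and $G^\sigma$
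for the identity component of the fixed locus in $G$. A smooth
$\Fl$-representation $V$ of $G(F)\rtimes\Gamma$ gives rise to two
smooth representations of $H$, its Tate cohomology groups
$\Ht^0(\Gamma,V)$ and $\Ht^1(\Gamma,V)$. Treumann and Venkatesh expect
this construction to realise Langlands functoriality modulo $\ell$,
and one part of their conjecture (\cite[Conjecture 6.3]{TV}) is that
it preserves finite length.

This part of the conjecture is now a theorem of Dhar and Nadimpalli.
They treated cyclic base change for an arbitrary group in
\cite[Theorem 3.4.1]{DN1}, and deduced the case of a general $\sigma$
in \cite[Theorem 1.1]{DN2} by adding a reduction to a Levi subgroup.
Their argument first obtains finite generation from the resolutions of
Schneider--Stuhler and Vign\'eras (\cite{SS}, \cite{Vig2}). It then
compares Jacquet modules with Tate cohomology and proceeds by
induction over Levi subgroups, the cuspidal part being handled
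separately. Both steps use the noetherian property of finitely
generated $\ell$-modular representations. That property comes from the
work of Dat, Helm, Kurinczuk and Moss (\cite{DHKM}), which in turn
depends on the work of Fargues and Scholze.

The purpose of this article is to prove the theorem without these
tools.

\begin{theorem}\label{intro_main}
  If $V$ is a smooth $\Fl$-representation of $G(F)\rtimes\Gamma$ of
  finite length, then $\Ht^0(\Gamma,V)$ and $\Ht^1(\Gamma,V)$ have
  finite length as representations of $H$, and also as representations
  of $G^\sigma(F)$.
\end{theorem}

The base change theorem of \cite{DN1} is a special case (Corollary
\ref{base_change}). The proof gives more: if $V$ is generated by the
vectors fixed by a compact open subgroup $K_0$, then
$$ \operatorname{length}_H\Ht^i(\Gamma,V)\leq\dim V^K $$
for a compact open subgroup $K$ which depends only on $G$, $\sigma$
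and $K_0$ (Theorem \ref{bound}).

The idea is to work with the operators $e_K$ of averaging over open
pro-$p$ subgroups $K$. In Section \ref{sec_average} we check that
$e_K$, for $\sigma$-stable $K$, acts on Tate cohomology as
$e_{K^\sigma}$. This already shows that the Tate cohomology of an
admissible representation is admissible. It then suffices to find a
single $K$ such that every non-zero subquotient has a non-zero
$K^\sigma$-fixed vector. In Section \ref{sec_building} we show that
every vector of $V$ is killed by a product of operators
$1-\sum_x e_{U_x}$. Here $x$ runs over a finite $\sigma$-stable subset
of a sphere in the building, and $U_x$ is a Moy--Prasad group. On Tate
cohomology only the $\sigma$-fixed points $x$ contribute, and the
resulting identity passes to all subquotients. This produces the
required fixed vectors, and the theorem follows in Section
\ref{sec_finite}.

Several of the ingredients have precedents. The computation in Section
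\ref{sec_average} is an instance of the Brauer homomorphism of
\cite[Sections 4 and 6]{TV}, and the same count is made for unipotent
groups in \cite[Lemma 3.3.1]{DN1} and \cite[Proposition 2.1]{DN2}. The
behaviour of congruence subgroups along a geodesic (Lemma
\ref{geodesic}) goes back to \cite[Section I.3]{SS} and \cite{Vig2}.
Meyer and Solleveld (\cite{MS}) expressed it in terms of idempotents,
and showed that an alternating sum of idempotents over a finite convex
subcomplex is a projector; see also \cite{BKV}. Our product of
operators was suggested by their projector, and is an elementary
substitute for it. The method of moving towards a base point is akin
to the contractions of Bestvina and Savin (\cite{BS}). None of these
results is assumed here. We use only the basic structure of the
building and of the Moy--Prasad groups, recalled in Section
\ref{sec_building}, and the two classical facts in (4) below.

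\subsection*{Notations}
\begin{enumerate}
\item All representations are smooth, with coefficients in $\Fl$. The
  valuation of $F$ has value group $\mathbb{Z}$. For a $\Gamma$-set
  $X$, the set of fixed points is $X^\sigma$. If $X$ is finite, then
  $|X|\equiv|X^\sigma| \pmod \ell$.
\item Put $\Nr=1+\sigma+\cdots+\sigma^{\ell-1}$. We omit $\Gamma$ from
  the notation for Tate cohomology, so that
  $$ \Ht^0(V)=\ker(1-\sigma)/\Nr V,\qquad
  \Ht^1(V)=\ker(\Nr)/(1-\sigma)V. $$
  The letter $i$ stands for either $0$ or $1$.
\item Let a pro-$p$ group $K$ act smoothly on $V$. For $v\in V$, the
  cardinality of the orbit $Kv$ is a power of $p$, and $e_Kv$ denotes
  the mean of this orbit. The operator $e_K$ is a linear projector
  onto $V^K$ and commutes with $K$-equivariant maps. In particular,
  the functor $V\mapsto V^K$ is exact.
\item An irreducible representation $V$ of $G(F)$ is admissible, that
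  is, $\dim V^K<\infty$ for all compact open subgroups $K$
  (\cite[II.2.8]{Vig1}). The same is then true of representations of
  finite length. By Clifford's theorem, a representation of finite
  length still has finite length on restriction to a normal subgroup
  of finite index.
\end{enumerate}

\section{Averaging operators on Tate cohomology}\label{sec_average}
A linear operator which commutes with $\sigma$ induces an operator on
Tate cohomology. In this section we determine the operator induced by
$e_K$.

\subsection{}
We begin by observing that free orbits can be discarded.

\begin{lemma}\label{free_orbits}
  Let $V$ be an $\Fl[\Gamma]$-module and $J$ a finite $\Gamma$-set.
  Let $(a_j)_{j\in J}$ be linear operators on $V$ with
  $\sigma a_j\sigma^{-1}=a_{\sigma j}$. Then $\sum_{j\in J}a_j$ and
  $\sum_{j\in J^\sigma}a_j$ induce the same operator on $\Ht^i(V)$.
\end{lemma}
\begin{proof}
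  The difference is a sum of operators of the form
  $T=\sum_{m=0}^{\ell-1}\sigma^ma\sigma^{-m}$. If $\sigma v=v$, then
  $Tv=\Nr(av)$. If $\Nr v=0$, then $Tv\equiv a\Nr v=0$ modulo
  $(1-\sigma)V$. So $T$ induces zero in both degrees.
\end{proof}

\subsection{}
Now let $V$ be a representation of $G(F)\rtimes\Gamma$, and let $K$ be
a $\sigma$-stable open pro-$p$ subgroup of $G(F)$. Then $e_K$ commutes
with $\sigma$, and $K^\sigma$ is an open pro-$p$ subgroup of $H$.

\begin{lemma}\label{brauer}
  The operator induced by $e_K$ on $\Ht^i(V)$ is $e_{K^\sigma}$.
  Consequently, $\Ht^i(V)^{K^\sigma}\simeq\Ht^i(V^K)$.
\end{lemma}
\begin{proof}
  Let $v\in V$ represent a class in $\Ht^i(V)$. Choose a
  $\sigma$-stable open normal subgroup $K'$ of $K$ which fixes $v$,
  and put $Q=K/K'$. The map $K^\sigma\to Q^\sigma$ is surjective.
  Indeed, a $\sigma$-stable coset of $K'$ is an inverse limit of finite
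  $\Gamma$-sets of $p$-power cardinality. Each of these has a fixed
  point, and hence so does the limit.

  We apply Lemma \ref{free_orbits} to the action of the elements of $Q$
  on $V^{K'}$. As $|Q|\equiv|Q^\sigma|\pmod\ell$, the vectors
  $$ e_Kv=\frac{1}{|Q|}\sum_{q\in Q}qv\qquad\text{and}\qquad
  e_{K^\sigma}v=\frac{1}{|Q^\sigma|}\sum_{q\in Q^\sigma}qv $$
  have the same class. This proves the first assertion. Since
  $V=V^K\oplus\ker(e_K)$ as a $\Gamma$-module, the image of the
  operator induced by $e_K$ is $\Ht^i(V^K)$, which proves the second.
\end{proof}

\section{Averaging operators on the building}\label{sec_building}
In this section we construct the operators which kill a given vector.
Tate cohomology plays no part here. For the background material of
Subsections \ref{sub_building} and \ref{sub_MP} we refer to
\cite[Sections 1 and 2]{Tits}, \cite[Sections 3 and 4]{MP} and
\cite[Sections 2 and 3]{BKV}.

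\subsection{}\label{sub_building}
We write $\X$ for the extended building of $G(F)$, with a metric $d$
chosen to be $\sigma$-invariant. It is a complete ${\rm CAT}(0)$
space. It is partitioned into convex facets, the inverse images of the
facets of the reduced building, and a bounded set meets only finitely
many of them. The group $G(F)\rtimes\Gamma$ acts on $\X$ by isometries
and permutes the facets. The action is proper: for bounded
$D\subset\X$, the set of $g$ with $gD\cap D\neq\emptyset$ is
relatively compact. It is also cocompact: $\X=G(F)D$ for some bounded
set $D$.

By the Bruhat--Tits fixed point theorem we may fix a point
$o\in\X^\sigma$. We put $\|x\|=d(o,x)$. The ${\rm CAT}(0)$ inequality
implies that a non-empty closed convex set has a unique point nearest
to $o$, and that
\begin{equation}\label{convex}
  \|z\|<\max(\|x\|,\|y\|)
  \quad\text{if $x\neq y$ and $z$ is an interior point of the geodesic $[x,y]$.}
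\end{equation}

\subsection{}\label{sub_MP}
Fix an \emph{integer} $r\geq0$. For $x\in\X$, let $U_x=G(F)_{x,r+}$ be
the Moy--Prasad group, and put $e_x=e_{U_x}$. The group $U_x$ is open
and pro-$p$, and $gU_xg^{-1}=U_{gx}$ for all
$g\in G(F)\rtimes\Gamma$. As $r$ varies, the groups $G(F)_{x,r+}$ form
a basis of neighbourhoods of $1$.

Let $A$ be the apartment of a maximal $F$-split torus with centraliser
$M$, and write $N_\psi$ for the affine root group of an affine root
$\psi$ on $A$. For $x\in A$, and for any choice of positive roots,
there is the Iwahori factorisation
\begin{equation}\label{iwahori}
  U_x=N_x^+\,M_{r+}\,N_x^-.
\end{equation}
Here $M_{r+}\subset M(F)$ does not depend on $x$, and $N_x^+$ (resp.\
$N_x^-$) is generated by those $N_\psi$ for which $\psi(x)>r$ and the
gradient of $\psi$ is positive (resp.\ negative).

Since $r$ is an integer, $\psi-r$ is again an affine root, so its sign
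is constant on each facet of $A$. If it is positive at a point of the
closure of a facet, it is therefore positive on that facet. Hence
\begin{equation}\label{closure}
  U_x\subset U_z\quad\text{if $x$ lies in the closure of the facet containing $z$.}
\end{equation}
In particular, $U_x$ depends only on the facet containing $x$.

\begin{lemma}\label{geodesic}
  Let $V$ be a representation of $G(F)$, and let $x\neq y$ be points
  of $\X$. There is an interior point $z$ of $[x,y]$ such that
  $e_xv=e_zv$ for all $v\in V^{U_y}$.
\end{lemma}
\begin{proof}
  The geodesic meets only finitely many facets, so it has an interior
  point $z$ whose facet contains $x$ in its closure. Then
  $U_x\subset U_z$ by \eqref{closure}. Take an apartment containing
  $[x,y]$, and choose the positive roots to be non-negative on the
  vector $x-y$. An affine root $\psi$ then satisfies
  $\psi(x)\geq\psi(z)$ if its gradient is positive, and
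  $\psi(y)\geq\psi(z)$ if its gradient is negative. Thus
  $N_z^+M_{r+}\subset U_x$ and $N_z^-\subset U_y$, and \eqref{iwahori}
  gives
  $$ U_x\subset U_z\subset U_xU_y. $$
  For $v\in V^{U_y}$, the orbits $U_xv$ and $U_zv$ are therefore equal,
  and so are their means.
\end{proof}

\subsection{}\label{sub_filtration}
From the closure of each facet take the point nearest to $o$, and let
$C$ be the set of points so obtained. It is $\sigma$-stable, and every
ball contains only finitely many of its points. Let $0=t_0<t_1<\cdots$
be the finite or infinite sequence of values of $\|\cdot\|$ on $C$.
The sets $C_n=\{x\in C:\|x\|=t_n\}$ are finite and $\sigma$-stable.
On any representation of $G(F)$ we define the operators
$$ b_n=1-\sum_{x\in C_n}e_x. $$

\begin{proposition}\label{kill}
  Let $V$ be a representation of $G(F)$ which is generated by
  $V^{U_o}$. For every $v\in V$ there is an $n$ such that
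  $b_0b_1\cdots b_nv=0$.
\end{proposition}
\begin{proof}
  Let $V_n$ be the sum of the spaces $V^{U_y}$ for
  $y\in C_0\cup\cdots\cup C_n$, and put $V_{-1}=0$. Given $z\in\X$, let
  $c\in C$ be the point taken from the closure of its facet. Then
  $\|c\|\leq\|z\|$, and $V^{U_z}\subset V^{U_c}$ by \eqref{closure}.
  This has two consequences. First, $V=\sum_{g\in G(F)}V^{U_{go}}$ is
  the union of the $V_n$. Secondly,
  \begin{equation}\label{inside}
    V^{U_z}\subset V_{n-1}\quad\text{whenever }\|z\|<t_n.
  \end{equation}

  It is now enough to show that $b_nV_n\subset V_{n-1}$. Let
  $v\in V^{U_y}$, where $y\in C_m$ and $m\leq n$. For $x\in C_n$
  distinct from $y$, Lemma \ref{geodesic} gives an interior point $z$
  of $[x,y]$ with $e_xv=e_zv$. We have $\|z\|<t_n$ by \eqref{convex},
  and so $e_xv\in V_{n-1}$ by \eqref{inside}. Modulo $V_{n-1}$, it
  follows that $b_nv\equiv v-e_yv=0$ if $m=n$, and that
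  $b_nv\equiv v\equiv0$ if $m<n$.
\end{proof}

\subsection{}
The last lemma of this section is also a consequence of the theorem of
Prasad and Yu (\cite{PY}) identifying $\X^\sigma$ with the building of
$G^\sigma$. For our purpose Sylow's theorem is enough.

\begin{lemma}\label{classes}
  The groups $U_x$, for $x\in\X^\sigma$, fall into finitely many
  $H$-conjugacy classes.
\end{lemma}
\begin{proof}
  Let $D$ be a bounded set with $\X=G(F)D$. For each $x\in\X^\sigma$,
  choose $g\in G(F)$ with $g^{-1}x\in D$, and put $U=U_{g^{-1}x}$ and
  $s=g^{-1}\sigma g\in G(F)\rtimes\Gamma$. The element $s$ has order
  $\ell$ and fixes $g^{-1}x$. So it normalises $U$, and by properness
  it lies in a compact set independent of $x$. Since $D$ meets only
  finitely many facets and $U$ is open, only finitely many pairs
  $(U,sU)$ occur.

  Suppose that another point $x'\in\X^\sigma$, with corresponding
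  elements $g'$ and $s'$, gives the same pair. Then $\langle s\rangle$
  and $\langle s'\rangle$ are Sylow $\ell$-subgroups of the profinite
  group $U\rtimes\langle s\rangle$, so that
  $usu^{-1}\in\langle s'\rangle$ for some $u\in U$. Comparing images
  modulo $U$, we find $usu^{-1}=s'$. Hence $h=g'ug^{-1}$ commutes with
  $\sigma$, that is, $h\in H$. Finally,
  $hU_xh^{-1}=g'Ug'^{-1}=U_{x'}$.
\end{proof}

\section{Finiteness of Tate cohomology}\label{sec_finite}
We now transfer Proposition \ref{kill} to Tate cohomology and deduce
the results of the introduction.

\subsection{}
The following bound does not require $V$ to be admissible.

\begin{theorem}\label{bound}
  For every compact open subgroup $K_0$ of $G(F)$, there is a
  $\sigma$-stable open pro-$p$ subgroup $K$ of $G(F)$ with the
  following property. If $V$ is a representation of
  $G(F)\rtimes\Gamma$ which is generated over $G(F)$ by $V^{K_0}$, then
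  $W^{K^\sigma}\neq0$ for every non-zero $H$-subquotient $W$ of
  $\Ht^i(V)$, and
  $$ \operatorname{length}_H\Ht^i(V)\leq\dim\Ht^i(V^K)\leq\dim V^K. $$
\end{theorem}
\begin{proof}
  Choose the integer $r$ so that $U_o\subset K_0$. By Lemma
  \ref{classes}, there are points $x_1,\dots,x_k\in\X^\sigma$ such that
  each $U_x$ with $x\in\X^\sigma$ is $H$-conjugate to some $U_{x_j}$.
  We take $K=U_{x_1}\cap\cdots\cap U_{x_k}$.

  The operator $b_n$ on $V$ commutes with $\sigma$. By Lemmas
  \ref{free_orbits} and \ref{brauer}, the operator which it induces on
  $\Ht^i(V)$ is
  $$ \beta_n=1-\sum_{x\in C_n^\sigma}e_{U_x^\sigma}. $$
  By Proposition \ref{kill}, every element of $\Ht^i(V)$ is killed by
  some product $\beta_0\beta_1\cdots\beta_n$. The formula for $\beta_n$
  involves only averages over subgroups of $H$. It thus defines an
  operator on every representation of $H$, compatible with equivariant
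  maps. So every element of a subquotient $W$ is also killed by such a
  product.

  If $W\neq0$, the $\beta_n$ cannot all be the identity on $W$. Hence
  $W^{U_x^\sigma}\neq0$ for some $x\in\X^\sigma$. After conjugating by
  an element of $H$ we may assume that $x$ is one of the $x_j$, and
  then $W^{K^\sigma}\neq0$.

  Since taking $K^\sigma$-invariants is exact, a strictly increasing
  chain of subrepresentations of $\Ht^i(V)$ therefore gives a strictly
  increasing chain of subspaces of $\Ht^i(V)^{K^\sigma}$. By Lemma
  \ref{brauer} this space is isomorphic to $\Ht^i(V^K)$, which is a
  subquotient of $V^K$. The inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_main}]
  By Clifford's theorem, $V$ has finite length over $G(F)$. It is
  therefore admissible and finitely generated. Let $K_0$ be a compact
  open subgroup fixing a finite set of generators. Theorem \ref{bound}
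  gives $\operatorname{length}_H\Ht^i(V)\leq\dim V^K<\infty$. As
  $G^\sigma(F)$ is a normal subgroup of finite index in $H$, the length
  over $G^\sigma(F)$ is finite as well.
\end{proof}

\subsection{}
We conclude with the case of base change, which is
\cite[Theorem 3.4.1]{DN1}.

\begin{corollary}\label{base_change}
  Suppose that $G$ is any connected reductive $F$-group and that $E/F$
  is cyclic of prime degree $\ell\neq p$. For every smooth
  $\Fl$-representation $\Pi$ of $G(E)\rtimes\Gal(E/F)$ of finite
  length, both $\Ht^0(\Gal(E/F),\Pi)$ and $\Ht^1(\Gal(E/F),\Pi)$ have
  finite length over $G(F)$.
\end{corollary}
\begin{proof}
  Apply Theorem \ref{intro_main} to the connected reductive $F$-group
  ${\rm Res}_{E/F}(G_E)$ with the natural action of
  $\Gamma=\Gal(E/F)$. Its group of $F$-points is $G(E)$, and
  $H=G(F)$.
\end{proof}

\end{document}
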